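\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathbb O}
\newcommand{\bfG}{\mathbf G}
\newcommand{\sfk}{\mathsf k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cN}{\mathcal N_{o,\bar c}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\LL}{\overline{\mathbb L}}
\newcommand{\sX}{\mathsf X}
\newcommand{\AZ}{\mathsf{AZ}}
\newcommand{\wf}{\mathsf{wf}}
\newcommand{\KWF}{{}^K\mathrm{WF}}
\newcommand{\kWF}{{}^{\bar{\mathsf k}}\mathrm{WF}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}

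\title[The wavefront set formula for Iwahori-spherical representations]{A Short Proof of the Wavefront Set Formula for Iwahori-Spherical Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciubotaru, Mason-Brown and Okada determined the canonical unramified wavefront set of every irreducible Iwahori-spherical representation with real infinitesimal character of a split $p$-adic group. The main step in their proof is a branching property of Springer representations, called faithfulness. We give a short proof of this property, and with it of their theorem. In classical types, the required constituent is obtained by halving a bipartition. In exceptional types, its existence is forced by the integrality of the character values of a finite reductive group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The local Langlands classification}

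Let $\sfk$ be a finite extension of $\mathbb Q_p$ with residue field $\mathbb F_q$, and let $\bfG$ be a split connected reductive group over $\sfk$. Denote by $G$ the complex group with the same root datum and by $G^\vee$ its dual. By \cite{KL,Re02}, the irreducible Iwahori-spherical representations $X(s,n,\rho)$ of $\bfG(\sfk)$ are indexed by the conjugacy classes of triples in which
\begin{itemize}
\item $s\in G^\vee$ is semisimple;
\item $n$ lies in $\fg^\vee_q=\{x\in\fg^\vee\mid \Ad(s)x=qx\}$;
\item $\rho$ is an irreducible representation of the component group $A(s,n)$ of the centralizer of $s$ and $n$, occurring in the cohomology of the variety of $s$-stable Borel subalgebras containing $n$.
\end{itemize}
For $X=X(s,n,\rho)$, put $\OO^\vee_X=G^\vee n$. One says that $s$ is \emph{real}, or that $X$ has \emph{real infinitesimal character}, if all characters of a maximal torus containing $s$ take positive values on $s$. The Aubert--Zelevinsky involution $\AZ$, normalized to preserve irreducibility, permutes the representations with a given $s$.

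\subsection{Iwahori-spherical representations: wavefront sets}

The algebraic wavefront set $\kWF(X)$ consists of the largest geometric nilpotent orbits that contribute to the local character expansion of $X$. Okada \cite{Ok} refined it to the canonical unramified wavefront set $\KWF(X)$. This is a set of pairs $(\OO,\bar C)$, where $\OO\subset\fg$ is a nilpotent orbit and $\bar C$ is a conjugacy class in Lusztig's canonical quotient $\bar A(\OO)$. The theory in \cite{Ok}, on which the theorem below is built, assumes that $p$ is sufficiently large. We keep that convention and add no further hypothesis.

Write $d$ for Spaltenstein's duality from orbits in $\fg^\vee$ to orbits in $\fg$. Write $d_A$ and $\le_A$ for Achar's duality and partial order on pairs. We give a new proof of the main theorem of \cite{CMO1}.

\begin{theorem}[Ciubotaru--Mason-Brown--Okada]\label{t:main}
Let $X=X(s,n,\rho)$ be an irreducible Iwahori-spherical representation of $\bfG(\sfk)$ with real infinitesimal character.
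\begin{enumerate}
\item Both wavefront sets of $X$ are singletons, namely
\[\KWF(X)=d_A(\OO^\vee_{\AZ(X)},1),\qquad \kWF(X)=d(\OO^\vee_{\AZ(X)}).\]
\item If $s=q^{h^\vee/2}$, where $h^\vee$ is the neutral element of an $\mathfrak{sl}_2$-triple for a nilpotent orbit $\OO^\vee\subset\fg^\vee$, then
\[d_A(\OO^\vee,1)\le_A\KWF(X),\qquad d(\OO^\vee)\le\kWF(X).\]
\end{enumerate}
\end{theorem}

As in \cite{CMO1}, the theorem is reduced to the statement that every nilpotent orbit is \emph{faithful} (Definition \ref{d:faithful}): the Springer representations of the orbit must all meet one prescribed kind of family on restriction to a parahoric Weyl group. In \cite{CMO1}, faithfulness in classical types takes a long analysis of marked partitions, collapses and intervals in symbols. In exceptional types it is checked in GAP. We replace these by two short arguments.

In classical types, we halve every entry of the symbol that governs the Springer correspondence, rounding once up and once down. The results are symbols for the two factors of a pseudo-Levi subgroup. In types $C$ and $D$, for instance, the constituent we need in the representation $(\mu,\nu)$ is
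\[(\lceil\mu/2\rceil,\lceil\nu/2\rceil)\boxtimes(\lfloor\mu/2\rfloor,\lfloor\nu/2\rfloor).\]
Rounding is applied entry by entry and preserves order, so it commutes with rearranging and sorting a symbol. This is why one family serves all the Springer representations of an orbit.

In exceptional types, all but sixteen orbits are faithful for formal reasons. For those sixteen we show that, if the required constituent were missing, an irreducible character of a finite reductive group would take a value that is not an algebraic integer. No branching multiplicity is computed.

The proof still separates classical from exceptional types, and it uses the published tables of families, of the Springer correspondence and of Sommers' duality. It assumes no result of \cite{CMO1}. Like \cite{CMO1}, it takes the upper bound from Achar and Aubert \cite{AA}, and the passage to parahoric subgroups from Barbasch--Moy \cite{BM97} and Okada \cite{Ok}.

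Several ideas come from earlier work. The notion of faithfulness, the outline of Section \ref{s:computation}, Lemma \ref{l:easy} and the choice of the pairs in Table \ref{tab:exc} are from \cite{CMO1}. Its sequel \cite{CMO2} extends the theorem to all unipotent representations with real infinitesimal character, by generalizing faithfulness. Lusztig's adapted pairs \cite{Lu20} are closely related, though they impose no condition on the orbit in $\fg$. He tabulates them by computer in exceptional types and leaves classical types aside. Writing a symbol as a sum of two symbols is Lusztig's method for truncated induction \cite{Lu09}. Waldspurger \cite{Wa18,Wa20} uses the analogous endoscopic induction of partitions to compute wavefront sets for $\mathrm{SO}(2n+1)$. Finally, Geck \cite{Ge} and Geck--H\'ezard \cite{GH} showed, using generalized Gelfand--Graev characters, that a family whose finite group matches the component group of a unipotent class accounts for all local systems on that class. Lemma \ref{l:integrality} is a small case of this principle, for which integrality suffices.

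\section{Preliminaries}

Let $\Delta$ and $\tilde\Delta$ be the simple roots and the affine simple roots of $\bfG$, and let $W$ be the common Weyl group of $G$ and $G^\vee$. We write $J\subsetneq\tilde\Delta$ when $J$ omits at least one node from each component of $\tilde\Delta$. Such a set determines a subgroup $L_J\subset G$ with Weyl group $W_J\subset W$. Up to conjugacy, the $L_J$ are the pseudo-Levi subgroups, that is, the identity components of the centralizers of semisimple elements. We identify $W_J$ with the subgroup of the affine Weyl group generated by $J$.

\subsection{Nilpotent orbits}

Let $\cN$ be the set of pairs $(\OO,\bar C)$ for $G$, and let $d_S$ be Sommers' duality \cite{So01} from $\cN$ to nilpotent orbits in $\fg^\vee$. By \cite[Theorem 1]{Ac}, a pair is determined by $\OO$ and $\OO^\vee=d_S(\OO,\bar C)$. We denote it by $[\OO,\OO^\vee]$. In this notation,
\[[\OO_1,\OO_1^\vee]\le_A[\OO_2,\OO_2^\vee]\iff \OO_1\le\OO_2\ \text{ and }\ \OO_1^\vee\ge\OO_2^\vee .\]
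By \cite[Propositions 2.7--2.9]{Ac},
\begin{equation}\label{e:dA}
d_A(\OO^\vee,1)=[d(\OO^\vee),\OO^\vee],
\end{equation}
and this is the pair $(d(\OO^\vee),1)$ when $\OO^\vee$ is special.

\begin{lemma}\label{l:order}
If $\xi=[\OO,\OO_1^\vee]\in\cN$ and $\OO^\vee\le\OO_1^\vee$, then $\xi\le_A d_A(\OO^\vee,1)$.
\end{lemma}

\begin{proof}
Achar's axioms give $d_A(\xi)=(\OO_1^\vee,\bar C')$ for some $\bar C'$, and $\xi\le_A d_A^2(\xi)$. Hence
\[\OO\le d_S(\OO_1^\vee,\bar C')\le d(\OO_1^\vee)\le d(\OO^\vee),\]
where the middle inequality is \cite[Proposition 2.3]{Ac}. Now use \eqref{e:dA}.
\end{proof}

By Sommers' extension of the Bala--Carter theorem \cite{So98}, a distinguished nilpotent orbit $\OO$ of $L_J$ determines an element $\LL(J,\OO)\in\cN$ with underlying orbit $G\OO$, and every element of $\cN$ arises in this way. The conjugacy class is trivial if $L_J$ is a Levi subgroup of $G$. For an arbitrary orbit $\OO$ of $L_J$, we define $\LL(J,\OO)$ by passing to its Bala--Carter datum in $L_J$.

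\subsection{$W$-representations}

Let $\cB_n$ be the Springer fibre of a nilpotent element $n\in\OO^\vee\subset\fg^\vee$. Let $A(\OO^\vee)$ be the component group of its centralizer in the adjoint group. We normalize the Springer action so that $H^0(\cB_n)$ is trivial, and write
\[H^{\mathrm{top}}(\cB_n)=\bigoplus_\psi\ \psi\otimes E(\OO^\vee,\psi).\]
The $\psi\in\Irr A(\OO^\vee)$ that occur are said to be of \emph{Springer type}. Each $E\in\Irr W$ equals a unique $E(\OO^\vee,\psi)$, and we call $\OO^\vee(E)=\OO^\vee$ its \emph{support}. We need two standard facts.
\begin{itemize}
\item[(S1)] If $E$ occurs in $H^i(\cB_n)$, then $G^\vee n\le\OO^\vee(E)$, with equality exactly when $i=2\dim\cB_n$ \cite{BoM}.
\item[(S2)] Every irreducible representation of $A(\OO^\vee)$ in $H^\bullet(\cB_n)$ is of Springer type \cite[\S24]{Lu86}, \cite{Sh}.
\end{itemize}

Let $b(F)$ be the lowest symmetric power of the reflection representation that contains $F$. Each family $\phi\subset\Irr W_J$ has a unique member on which $b$ is minimal, the special representation $F_\phi$. All constituents $E$ of $\operatorname{Ind}_{W_J}^WF$ satisfy $b(E)\ge b(F)$. For $F=F_\phi$, equality holds for exactly one constituent, which has multiplicity one. It is denoted $jF_\phi$, and it has the form $E(\OO^\vee,1)$; see \cite{Lu84,Lu09}. We say that a representation of $W_J$ \emph{meets} $\phi$ if it has a constituent in $\phi$.

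Let $\OO_\phi$ be the special nilpotent orbit of $L_J$ whose Springer representation lies in $\phi\otimes\sgn$. By \cite[Theorem 0.2]{Lu97},
\begin{equation}\label{e:d}
d(\OO^\vee)=\OO_\phi\qquad\text{if $\phi$ is the family of $W$ containing $E(\OO^\vee,1)$}.
\end{equation}
Put $\wf(J,\phi)=\LL(J,\OO_\phi)$. Then
\begin{equation}\label{e:wf}
\wf(J,\phi)=[\,G\OO_\phi,\ \OO^\vee(jF_\phi)\,].
\end{equation}
For distinguished $\OO_\phi$, this is the definition of $d_S$ in \cite[\S6]{So01}. The general case follows because duality turns saturation from a Levi subgroup into induction of orbits, induction of orbits is given by $j$, and $j$ is transitive. Since distinguished orbits are special, every element of $\cN$ has the form $\wf(J,\phi)$.

\begin{theorem}[{\cite[Proposition 4.3]{AA}}]\label{t:AA}
If $E\in\Irr W$ and $E|_{W_J}$ meets $\phi$, then $\OO^\vee(E)\le\OO^\vee(jF_\phi)$.
\end{theorem}

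\subsection{The Iwahori--Hecke algebra}

Let $\cH(q)$ be the Iwahori--Hecke algebra of $\bfG(\sfk)$, and let $\cH_J(q)$ be its finite Hecke subalgebra of type $J$. If $X$ is Iwahori-spherical of finite length, its Iwahori-fixed vectors form an $\cH_J(q)$-module. Let $X_J$ be the representation of $W_J$ obtained from this module by deforming $q$ to $1$. The assignment $X\mapsto X_J$ is additive in exact sequences. By \cite{Kat}, the involution $\AZ$ acts on $\cH_\Delta(q)$-modules by the twist $T_w\mapsto(-q)^{\ell(w)}T_{w^{-1}}^{-1}$, so
\begin{equation}\label{e:AZ}
X_\Delta\cong\AZ(X)_\Delta\otimes\sgn.
\end{equation}

For the next theorem, see \cite{KL}, \cite[Theorem 8.6.15]{CG} and \cite[10.5, 10.13]{Lu95}. Its independence of the isogeny class is in \cite[\S5.3]{Re01}.

\begin{theorem}\label{t:standard}
For real $s$, the standard representation $Y=Y(s,n,\rho)$ has the following properties.
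\begin{enumerate}
\item It has $X(s,n,\rho)$ as a composition factor of multiplicity one. Every other composition factor is some $X(s,n',\rho')$ with $G^\vee n<G^\vee n'$.
\item $Y_\Delta\otimes\sgn\cong\Hom_{A(s,n)}(\rho,H^\bullet(\cB_n))$.
\end{enumerate}
\end{theorem}

Part (1) is often stated with the condition that $n$ lie in the boundary of the orbit of $n'$ under the centralizer $G^\vee(s)$. This implies $G^\vee n<G^\vee n'$. Indeed, $[\fg^\vee,n]\cap\fg^\vee_q=[\fg^\vee(s),n]$, so every $G^\vee(s)$-orbit in $G^\vee n\cap\fg_q^\vee$ is open in that intersection.

\subsection{Wavefront sets}

Let $K$ be the maximal unramified extension of $\sfk$. For each parahoric subgroup, the vectors of $X$ fixed by its pro-unipotent radical form a representation of a finite reductive group. The Kawanaka wavefront sets of its constituents lift to nilpotent orbits in $\fg(K)$, and these define elements of $\cN$. By definition, $\KWF(X)$ consists of the maximal elements so obtained.

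When $X$ is Iwahori-spherical, the constituents for the parahoric of type $J$ are the unipotent principal series representations labelled by the constituents of $X_J$. A label in $\phi$ gives the Kawanaka wavefront set $\OO_\phi$ \cite{Lu92}. Its lift gives $\LL(J,\OO_\phi)$: this holds by construction for distinguished orbits, and both sides depend only on the Bala--Carter datum. Okada's results thus take the following form.

\begin{theorem}[{\cite[Lemma 2.36, Theorems 2.37 and 3.3]{Ok}}]\label{t:Okada}
Let $X$ be irreducible and Iwahori-spherical. Then $\KWF(X)$ is the set of maximal elements of
\[\{\wf(J,\phi)\mid J\subsetneq\tilde\Delta,\ X_J\text{ meets }\phi\}.\]
If $\KWF(X)$ is a single pair $(\OO,\bar C)$, then $\kWF(X)$ is the single orbit $\OO$.
\end{theorem}

\section{Computation of wavefront sets}\label{s:computation}

\begin{definition}[\cite{CMO1}]\label{d:faithful}
A nilpotent orbit $\OO^\vee\subset\fg^\vee$ is \emph{faithful} if there are $J\subsetneq\tilde\Delta$ and a family $\phi$ of $W_J$ such that
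\begin{itemize}
\item[(i)] $G\OO_\phi=d(\OO^\vee)$ and $jF_\phi=E(\OO^\vee,1)$;
\item[(ii)] $E|_{W_J}$ meets $\phi$ for every $E\in\Irr W$ with support $\OO^\vee$.
\end{itemize}
\end{definition}

By \eqref{e:dA} and \eqref{e:wf}, condition (i) says that $\wf(J,\phi)=d_A(\OO^\vee,1)$.

\begin{theorem}\label{t:faithful}
All nilpotent orbits in $\fg^\vee$ are faithful.
\end{theorem}

We prove this in Section \ref{s:faithful}. To deduce Theorem \ref{t:main}, we need two lemmas on the representations $X_J$. The first uses the scaling of graded Hecke algebra modules, as in \cite{BM93,Sol}; compare \cite[\S5]{Re01}.

\begin{lemma}\label{l:real}
If $X=X(s,n,\rho)$ with $s$ real, then $X_J\cong X_\Delta|_{W_J}$ for all $J\subsetneq\tilde\Delta$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the cocharacter lattice of $\bfG$, and let $T_{s_\alpha}$ ($\alpha\in\Delta$) and $\theta_x$ ($x\in\mathcal X$) be the Bernstein generators of $\cH(q)$. The graded Hecke algebra $\mathbb H_\kappa$ is generated by $\mathbb C[W]$, with simple reflections $t_\alpha$, and by the symmetric algebra of $\mathcal X\otimes\mathbb C$. The cross relations are $x\,t_\alpha-t_\alpha\,s_\alpha(x)=\kappa\langle\alpha,x\rangle$.

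Put $f(z)=(e^z-1)/z$, an entire function with no real zero. Let $V$ be a finite-dimensional $\mathbb H_\kappa$-module, with $\kappa$ real, on which $\mathcal X$ has real eigenvalues. By Lusztig's reduction theorem (\cite[\S9]{Lu89}; see also \cite[\S2.1]{Sol}), the formulas
\[\theta_x=e^x,\qquad T_{s_\alpha}+1=(t_\alpha+1)\,f(\alpha^\vee+\kappa)\,f(\alpha^\vee)^{-1}\]
make $V$ an $\cH(e^\kappa)$-module. Moreover, the module of Iwahori-fixed vectors of $X$ arises in this way, with $\kappa=\log q$.

Multiplying the action of $\mathcal X$ by $\epsilon\in[0,1]$ makes $V$ an $\mathbb H_{\epsilon\kappa}$-module. The formulas above then give a continuous family of $\cH(q^\epsilon)$-module structures on $V$. At $\epsilon=0$ we have $\theta_x=1$ and $T_{s_\alpha}=t_\alpha$, so the affine Weyl group acts through $W$. The algebras $\cH_J(q^\epsilon)$ are all semisimple, so the multiplicities of their irreducible modules in $V$ do not depend on $\epsilon$. Hence $X_J\cong V|_{W_J}$ for every $J$, including $J=\Delta$.
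\end{proof}

\begin{lemma}\label{l:support}
Let $X=X(s,n,\rho)$ with $s$ real. Every constituent $E$ of $X_\Delta\otimes\sgn$ satisfies $\OO^\vee(E)\ge\OO^\vee_X$, and equality holds for at least one $E$.
\end{lemma}

\begin{proof}
Since $X$ is a composition factor of $Y=Y(s,n,\rho)$, the inequality follows from Theorem \ref{t:standard}(2) and (S1). As $Y\ne0$, the representation $\rho$ occurs in $H^\bullet(\cB_n)$. By (S2), it occurs in $H^{\mathrm{top}}(\cB_n)$. So $Y_\Delta\otimes\sgn$ has a constituent $E$ with support $\OO^\vee_X$. The other composition factors of $Y$ have strictly larger orbits, so by the inequality just proved none of them contributes $E$. Thus $E$ occurs in $X_\Delta\otimes\sgn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(1) Put $\OO_0^\vee=\OO^\vee_{\AZ(X)}$. By \eqref{e:AZ} and Lemma \ref{l:support}, every constituent of $X_\Delta$ has support $\ge\OO_0^\vee$, and some constituent has support $\OO_0^\vee$. By Lemma \ref{l:real}, $X_J$ is the restriction of $X_\Delta$.

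If $X_J$ meets a family $\phi$, then so does $E|_{W_J}$ for some constituent $E$ of $X_\Delta$. Theorem \ref{t:AA} gives $\OO_0^\vee\le\OO^\vee(E)\le\OO^\vee(jF_\phi)$. By \eqref{e:wf} and Lemma \ref{l:order},
\[\wf(J,\phi)\le_A d_A(\OO_0^\vee,1).\]
Since $\OO_0^\vee$ is faithful, this bound is attained by a pair $(J,\phi)$ such that $X_J$ meets $\phi$. Both formulas now follow from Theorem \ref{t:Okada}.

(2) Here $\fg^\vee_q$ is the $2$-eigenspace of $\operatorname{ad}h^\vee$, in which $\OO^\vee\cap\fg_q^\vee$ is dense \cite{Ko}. Since $\AZ$ preserves $s$, we get $\OO_0^\vee\le\OO^\vee$. Lemma \ref{l:order} then gives $d_A(\OO^\vee,1)\le_A d_A(\OO_0^\vee,1)=\KWF(X)$. The second inequality follows by taking underlying orbits.
\end{proof}

\section{Proof of faithfulness}\label{s:faithful}

Faithfulness depends only on the root system and is compatible with products, so we assume that $\fg$ is simple.

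\begin{lemma}\label{l:easy}
The orbit $\OO^\vee$ is faithful in each of the following cases:
\begin{enumerate}
\item $E(\OO^\vee,1)$ is the only representation with support $\OO^\vee$;
\item $\OO^\vee$ is special, and all representations with support $\OO^\vee$ lie in one family.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), choose any $(J,\phi)$ with $\wf(J,\phi)=d_A(\OO^\vee,1)$. Then $E(\OO^\vee,1)=jF_\phi$ contains $F_\phi$ on restriction. In case (2), take $J=\Delta$ and the given family, and use \eqref{e:d}.
\end{proof}

Case (1) covers type $A$ and the very even orbits in type $D$.

\subsection{Preliminaries on symbols}

Let $\fg$ have type $\sX_N$ with $\sX\in\{B,C,D\}$. The notation below makes sense for every $N\ge0$. The irreducible representations of the hyperoctahedral group $W_N$ are labelled by bipartitions $E=(\mu,\nu)$ of $N$. The trivial one is $((N),\emptyset)$, and $E\otimes\sgn=(\nu^t,\mu^t)$.

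In type $D$ we represent an irreducible representation by a bipartition whose restriction contains it; $(\mu,\nu)$ and $(\nu,\mu)$ have the same restriction. This restriction is irreducible unless $\mu=\nu\ne\emptyset$. In that \emph{degenerate} case it has two constituents. Each is a family by itself, and the degenerate constituents are the Springer representations of the very even orbits.

Pad partitions with infinitely many zeros, and define
\begin{align*}
\pi(E)&=(\mu_1,\ \nu_1,\ \mu_2,\ \nu_2,\ \dots),\\
\Lambda_{r,\delta}(E)&=(\mu_1-r+\delta,\ \nu_1-r,\ \mu_2-2r+\delta,\ \nu_2-2r,\ \dots).
\end{align*}
Table \ref{tab:symbols} specifies the \emph{a-symbol} and the \emph{s-symbol} of $E$. They are Lusztig's symbol and his Springer symbol for $\fg^\vee$, with the two rows interleaved; the usual finite forms are recovered by truncating and adding a constant. The table also fixes two types $\sX^\pm$ and a partition of the indices into \emph{blocks}. Note that $\sX$, $\sX^+$ and $\sX^-$ have the same blocks.

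\begin{table}[ht]
\begin{tabular}{|c||c|c|c|l|}
\hline
$\sX$ & a-symbol & s-symbol & $(\sX^+,\sX^-)$ & blocks\\
\hline
$B$ & $\Lambda_{1,1}$ & $\Lambda_{2,1}$ & $(B,D)$ & $\{1\},\{2,3\},\{4,5\},\dots$\\
$C$ & $\Lambda_{1,1}$ & $\Lambda_{2,2}$ & $(C,C)$ & $\{1,2\},\{3,4\},\dots$\\
$D$ & $\Lambda_{1,0}$ & $\Lambda_{2,0}$ & $(D,D)$ & $\{1\},\{2,3\},\{4,5\},\dots$\\
\hline
\end{tabular}
\medskip
\caption{Symbols in classical types}\label{tab:symbols}
\end{table}

Call a sequence \emph{monotonic} if it is weakly decreasing. For a partition $\lambda$, put $\beta(\lambda)=\{\lambda_i-i\mid i\ge1\}$. We use the following facts from \cite[\S\S11.4, 13.2, 13.3]{Ca}. In (a) and (b), the two constituents of a degenerate bipartition must be kept apart.
\begin{itemize}
\item[(a)] Two representations lie in the same family if and only if their a-symbols are rearrangements of each other. The monotonic rearrangement belongs to the special representation.
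\item[(b)] Two representations have the same support in $\fg^\vee$ if and only if their s-symbols are rearrangements of each other. The monotonic rearrangement belongs to $E(\OO^\vee,1)$.
\item[(c)] We have $b(E)=\sum_k(k-1)\pi_k(E)$. In type $D$ this requires $|\mu|\ge|\nu|$, which holds if either symbol is monotonic.
\item[(d)] If $(\mu,\nu)$ has monotonic a-symbol, then the corresponding special orbit in $\fg$ has the partition $\lambda$ given by
\[\beta(\lambda)=\begin{cases}
(2\beta(\mu)+2)\cup(2\beta(\nu)-1)&\text{in type }B,\\
(2\beta(\mu)+1)\cup2\beta(\nu)&\text{in type }C,\\
2\beta(\mu)\cup(2\beta(\nu)+1)&\text{in type }D.
\end{cases}\]
\end{itemize}

Call a sequence of integers $y$ \emph{nearly monotonic} if, for all $k$,
\[y_k>y_{k+2},\qquad y_k-y_{k+1}\ge\begin{cases}-1&\text{if $\{k,k+1\}$ is a block},\\ 0&\text{otherwise}.\end{cases}\]
Then every entry in a block is at least every entry in the next block. The only comparison not among the defining ones is $y_k\ge y_{k+2}+1\ge y_{k+3}$, for consecutive blocks $\{k,k+1\}$ and $\{k+2,k+3\}$. So a nearly monotonic sequence is sorted by interchanges within blocks. Write $t_+=\max(t,0)$.

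\begin{lemma}\label{l:tau}
Let $E$ lie in the family $\phi$ and have nearly monotonic a-symbol $y$. Put $\pi=\pi(E)$, and let $\tau$ be the transpose of the partition of $\OO_\phi$. Then, for each block $\{k,k+1\}$,
\[\tau_k+\tau_{k+1}=2(\pi_k+\pi_{k+1}),\qquad \tau_k-\tau_{k+1}=2\,(|y_k-y_{k+1}|-1)_+ .\]
Also $\tau_1=2\pi_1+1$ in type $B$, and $\tau_1=2\pi_1$ in type $D$.
\end{lemma}

\begin{proof}
Sorting $y$ only permutes entries within blocks, and $y_k-\pi_k$ depends only on $k$. So the right-hand sides do not change if $E$ is replaced by $F_\phi$, and we may assume that $y$ is monotonic. Then $E\otimes\sgn$ is special. It is represented, with monotonic a-symbol, by $(\nu^t,\mu^t)$ in types $B$ and $C$, and by $(\mu^t,\nu^t)$ in type $D$. Thus (d) gives the partition $\tau^t$ of $\OO_\phi$.

For every partition $\lambda$ we have $\beta(\lambda^t)=\{-1-m\mid m\notin\beta(\lambda)\}$. Applied within a parity class, this operation turns $2\beta(\gamma^t)+c$ into $2\beta(\gamma)+1-c$. Therefore
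\[\beta(\tau)=(2\beta(\mu)+1+\varepsilon)\cup(2\beta(\nu)-\varepsilon),\]
where $\varepsilon=1$ in type $B$ and $\varepsilon=0$ otherwise. In other words, $(\tau_k-k)_k$ is the decreasing rearrangement of the sequence
\[z_k=2\pi_k-k-(-1)^k\varepsilon .\]
From Table \ref{tab:symbols}, the difference $z_k-z_{k+1}$ equals $2(y_k-y_{k+1})-1$ if $\{k,k+1\}$ is a block, and $2(y_k-y_{k+1})+1$ otherwise. So $z$ is nearly monotonic, and it is sorted within blocks. This gives the sums and the value of $\tau_1$. For a block $\{k,k+1\}$, it also gives
\[\tau_k-\tau_{k+1}=|z_k-z_{k+1}|-1=2\,(y_k-y_{k+1}-1)_+ .\qedhere\]
\end{proof}

\subsection{Proof of faithfulness in classical types}

Let $E=(\mu,\nu)$ have s-symbol $x$. Define its \emph{halves} $E^+$ and $E^-$ to be the bipartitions whose a-symbols, of types $\sX^+$ and $\sX^-$, are $\lceil x/2\rceil$ and $\lfloor x/2\rfloor$. Here rounding is applied to each entry. Explicitly,
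\[\begin{array}{lll}
E^+=(\lfloor\mu/2\rfloor,\lceil\nu/2\rceil),&E^-=(\lceil\mu/2\rceil,\lfloor\nu/2\rfloor)&\text{in type }B,\\[3pt]
E^+=(\lceil\mu/2\rceil,\lceil\nu/2\rceil),&E^-=(\lfloor\mu/2\rfloor,\lfloor\nu/2\rfloor)&\text{in types $C$ and $D$}.
\end{array}\]
Write $E^\pm=(\mu^\pm,\nu^\pm)$, and let $N^\pm$ be the size of $E^\pm$. In every type,
\begin{equation}\label{e:sum}
\pi(E)=\pi(E^+)+\pi(E^-).
\end{equation}
The multiplicity of $E^+\boxtimes E^-$ in the restriction of $E$ to $W_{N^+}\times W_{N^-}$ is the product of Littlewood--Richardson coefficients $c^{\mu}_{\mu^+\mu^-}c^{\nu}_{\nu^+\nu^-}$ \cite[\S6.1]{GP}. Since $\mu=\mu^++\mu^-$ and $\nu=\nu^++\nu^-$, both factors equal $1$. Hence
\begin{equation}\label{e:LR}
E^+\boxtimes E^-\subset E|_{W_{N^+}\times W_{N^-}}.
\end{equation}

\begin{prop}\label{p:classical}
If $\fg$ has type $B$, $C$ or $D$, then every orbit $\OO^\vee$ is faithful.
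\end{prop}

\begin{proof}
By Lemma \ref{l:easy}, we may assume in type $D$ that $\OO^\vee$ is not very even. Represent $E_0=E(\OO^\vee,1)$ by the bipartition with monotonic s-symbol $x$, and let $N^\pm$ be the sizes of its halves. We may take $G$ to be a special orthogonal or symplectic group. Let $L_J$ be the pseudo-Levi subgroup of type $\sX^+_{N^+}\times\sX^-_{N^-}$ that comes from an orthogonal decomposition of the standard representation. Factors of rank $0$ or $1$ are allowed.

The sequences $\lceil x/2\rceil$ and $\lfloor x/2\rfloor$ are monotonic. So, by (a), the constituents of $(E_0^+\boxtimes E_0^-)|_{W_J}$ are special. There is only one, unless a factor of type $D$ is degenerate. Choose such a constituent $F_0$, and let $\phi$ be its family. We check the requirements of Definition \ref{d:faithful}.

\smallskip
\emph{Condition (ii).} Let $E$ have support $\OO^\vee$. By (b), its s-symbol is a rearrangement of $x$. So the a-symbol of $E^\pm$ is a rearrangement of that of $E_0^\pm$. In particular, $E^\pm$ has size $N^\pm$, and $E^\pm=E_0^\pm$ if the latter is degenerate. By (a), $(E^+\boxtimes E^-)|_{W_J}$ meets $\phi$. By \eqref{e:LR}, so does $E|_{W_J}$.

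\smallskip
\emph{The equality $jF_0=E_0$.} By \eqref{e:LR}, $F_0$ occurs in $E_0|_{W_J}$. By (c) and \eqref{e:sum}, $b(F_0)=b(E_0)$. These two properties characterize $jF_0$.

\smallskip
\emph{The equality $G\OO_\phi=d(\OO^\vee)$.} Let $y$ be the a-symbol of $E_0$. From Table \ref{tab:symbols}, the difference $y_k-y_{k+1}$ equals $x_k-x_{k+1}-1$ if $\{k,k+1\}$ is a block, and $x_k-x_{k+1}$ otherwise. So $y$ is nearly monotonic, and Lemma \ref{l:tau} applies to each of $E_0$, $E_0^+$ and $E_0^-$. Let $\tau$, $\tau^+$ and $\tau^-$ be the resulting partitions. By \eqref{e:d}, $\tau^t$ is the partition of $d(\OO^\vee)$. The partition of $G\OO_\phi$ is $(\tau^+)^t\cup(\tau^-)^t=(\tau^++\tau^-)^t$. We claim that
\[\tau=\tau^++\tau^-.\]
By \eqref{e:sum} and Lemma \ref{l:tau}, the two sides have the same sum over every block, including the block $\{1\}$ in types $B$ and $D$. It remains to compare their differences across a block $\{k,k+1\}$. Put $g=x_k-x_{k+1}\ge0$. The corresponding difference in $y$ is $g-1$. The corresponding differences in $\lceil x/2\rceil$ and $\lfloor x/2\rfloor$ are $\lceil g/2\rceil$ and $\lfloor g/2\rfloor$, in some order. So the claim reduces to the identity
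\[(|g-1|-1)_+=(\lceil g/2\rceil-1)_++(\lfloor g/2\rfloor-1)_+ ,\]
in which both sides equal $(g-2)_+$.

Thus $G\OO_\phi$ and $d(\OO^\vee)$ have the same partition. In type $D$ this partition is not very even, because $E_0$ is not degenerate. So the two orbits coincide.
\end{proof}

\begin{example}
Let $\fg=\mathfrak{sp}(8)$ and $\OO^\vee=(5,3,1)$. The representations with support $\OO^\vee$ are $((2),(2))$, $((2,2),\emptyset)$ and $(\emptyset,(4))$. Their halves are $((1),(1))$, $((1,1),\emptyset)$ and $(\emptyset,(2))$, which form one family of $W_2$. Here $L_J=\mathrm{Sp}(4)\times\mathrm{Sp}(4)$ and $\OO_\phi=(2,2)\times(2,2)$, and $G\OO_\phi=(2^4)=d(\OO^\vee)$.
\end{example}

\subsection{An integrality criterion}

Let $\Gamma_\phi$ be the finite group that Lusztig attaches to a family $\phi$ \cite[Chapter 4]{Lu84}.

\begin{lemma}\label{l:integrality}
Suppose that $A=A(\OO^\vee)$ is $S_2$ or $S_3$, and that all its irreducible representations are of Springer type. Let $\phi$ be a family of $W_J$ with
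\[jF_\phi=E(\OO^\vee,1)\qquad\text{and}\qquad|\Gamma_\phi|=|A|.\]
Then $E(\OO^\vee,\psi)|_{W_J}$ meets $\phi$ for every $\psi\in\Irr A$.
\end{lemma}

\begin{proof}
Let $H$ be the split adjoint group with the root system of $\fg^\vee$, over a finite field $\mathbb F_{q_1}$ of large characteristic. Identify its unipotent classes with the nilpotent orbits in $\fg^\vee$. After replacing $q_1$ by a power, we may assume the following.
\begin{itemize}
\item The split maximal torus of the dual group of $H$ contains a rational element $t$ whose centralizer has Weyl group $W_J$.
\item Each unipotent class contains a rational element $u$ such that Frobenius acts trivially on $A(u)$ and on the set of irreducible components of $\cB_u$.
\end{itemize}
The $H(\mathbb F_{q_1})$-classes in the class of $u$ then have representatives $u_a$, indexed by the conjugacy classes of elements $a\in A(u)$.

For $w\in W$, let $Q_w$ be the Green function, extended by zero outside the unipotent set. It is \emph{uniform}, that is, a linear combination of Deligne--Lusztig characters. For $E\in\Irr W$, put $Q_E=|W|^{-1}\sum_wE(w)Q_w$. If $E$ corresponds to the pair $(u,\psi)$, put $\gamma_E=\dim\cB_u$, and let $Y_E$ be the class function that equals $\psi(a)$ at $u_a$ and vanishes outside the class of $u$. Green functions are traces of Frobenius on the cohomology of Springer fibres. So (S1) and (S2) give the standard expansion (see \cite[\S24]{Lu86}, \cite{Sh})
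\begin{equation}\label{e:Green}
Q_E=q_1^{\gamma_E}\,Y_E+\bigl(\text{a combination of the $Y_{E'}$ with }\OO^\vee(E')<\OO^\vee(E)\bigr).
\end{equation}
By triangularity, every $Y_E$ is uniform.

From now on let $u$ belong to $\OO^\vee$, and put $\gamma=\dim\cB_u$. As every $\psi\in\Irr A$ is of Springer type, the characteristic function of the class of each $u_a$ is a combination of the $Y_E$, hence is uniform. Therefore a class function and its orthogonal projection to the uniform functions take the same value at $u_a$.

For $w\in W_J$, let $R_w$ be the Deligne--Lusztig character attached to $t$ and to a torus of type $w$. For $F\in\Irr W_J$, put $R_F=|W_J|^{-1}\sum_wF(w)R_w$. By \cite[Theorem 4.23]{Lu84}, there is an irreducible character $\chi$ of $H(\mathbb F_{q_1})$ whose uniform projection is
\[\frac1{|\Gamma_\phi|}\sum_{F\in\phi}n_FR_F,\qquad\text{with }n_F\in\mathbb Z\text{ and }n_{F_\phi}=\pm1 .\]
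(Take the character with parameter $(1,1)$ in the family $\phi$. The entries in its row of the Fourier matrix are $\sigma(1)/|Z_{\Gamma_\phi}(g)|$, and $F_\phi$ has parameter $(g,\sigma)=(1,1)$.)

On unipotent elements $R_w=Q_w$, so there $R_F=\sum_E[E|_{W_J}:F]\,Q_E$. For $F\in\phi$, only those $E$ with $\OO^\vee(E)\le\OO^\vee$ contribute, by Theorem \ref{t:AA}. Now \eqref{e:Green} gives
\[\chi(u_a)=\frac{q_1^{\gamma}}{|A|}\sum_{\psi\in\Irr A}m_\psi\,\psi(a),\qquad\text{where }\ m_\psi=\sum_{F\in\phi}n_F\,[E(\OO^\vee,\psi)|_{W_J}:F]\in\mathbb Z .\]
It suffices to show that no $m_\psi$ vanishes.

The restriction of $E(\OO^\vee,1)=jF_\phi$ contains $F_\phi$ once. It contains no other $F\in\phi$, since these have $b(F)>b(jF_\phi)$. So $m_1=\pm1$. On the other hand, $\chi(u_a)$ is a rational algebraic integer, and $q_1$ is prime to $|A|$. Hence
\[\sum_\psi m_\psi\,\psi(a)\equiv0\pmod{|A|}\qquad\text{for all }a\in A.\]
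Taking $a$ to be a transposition gives $m_{\sgn}\equiv m_1\pmod{|A|}$, so $m_{\sgn}\ne0$. If $A=S_3$ and $\psi$ is its two-dimensional representation, taking $a$ to be a $3$-cycle gives $m_\psi\equiv m_1+m_{\sgn}\equiv\pm2\pmod6$, so $m_\psi\ne0$.
\end{proof}

\subsection{Proof of faithfulness in exceptional types}

Let $\fg$ be exceptional. The tables of families and of the Springer correspondence in \cite[\S\S13.2, 13.3]{Ca} show that Lemma \ref{l:easy} applies to every orbit outside the sixteen in Table \ref{tab:exc}. These are the eleven special orbits with $A(\OO^\vee)\ne\bar A(\OO^\vee)$, and the five non-special orbits with $A(\OO^\vee)\ne1$, which are marked $\dagger$. For each of them, $A(\OO^\vee)$ is $S_2$ or $S_3$, and all its irreducible representations are of Springer type.

In each row we specify $\phi$ by the special orbit $\OO_\phi$. By Lemma \ref{l:integrality}, it is enough to check that $\wf(J,\phi)=d_A(\OO^\vee,1)$ and that $|\Gamma_\phi|=|A(\OO^\vee)|$.

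\begin{table}[ht]
\small
\begin{tabular}{|c||l|c|l||l|l|l|}
\hline
$\fg$ & $\OO^\vee$ & $A(\OO^\vee)$ & $d(\OO^\vee)$ & $J$ & $\OO_\phi$ & symbol\\
\hline
$F_4$ & $A_2$ & $S_2$ & $B_3$ & $B_4$ & $(7,1^2)$ & $014$\\
 & $F_4(a_2)$ & $S_2$ & $A_1+\tilde A_1$ & $B_4$ & $(3,2^2,1^2)$ & $01223$\\
 & $B_2\ \dagger$ & $S_2$ & $F_4(a_3)$ & $B_4$ & $(5,3,1)$ & $023$\\
 & $C_3(a_1)\ \dagger$ & $S_2$ & $F_4(a_3)$ & $C_3+A_1$ & $(4,2)\times(2)$ & $013$\\
\hline
$E_7$ & $A_3+A_2$ & $S_2$ & $D_5(a_1)+A_1$ & $D_6+A_1$ & $(7,3,1^2)\times(2)$ & $0125$\\
 & $E_7(a_4)$ & $S_2$ & $A_2+2A_1$ & $D_6+A_1$ & $(3^2,2^2,1^2)\times(2)$ & $012234$\\
\hline
$E_8$ & $A_3+A_2$ & $S_2$ & $D_7(a_1)$ & $D_8$ & $(11,3,1^2)$ & $0127$\\
 & $D_4+A_2$ & $S_2$ & $A_6$ & $D_8$ & $(7^2,1^2)$ & $0145$\\
 & $E_7(a_4)$ & $S_2$ & $D_5(a_1)+A_1$ & $D_8$ & $(7,3,2^2,1^2)$ & $012236$\\
 & $D_5+A_2$ & $S_2$ & $A_4+A_2$ & $D_8$ & $(5^2,3^2)$ & $1234$\\
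 & $D_7(a_1)$ & $S_2$ & $A_3+A_2$ & $D_8$ & $(4^2,3^2,1^2)$ & $012344$\\
 & $E_8(b_4)$ & $S_2$ & $A_2+2A_1$ & $D_8$ & $(3^2,2^4,1^2)$ & $01223345$\\
 & $E_8(b_6)$ & $S_3$ & $D_4(a_1)+A_2$ & $E_6+A_2$ & $D_4(a_1)\times(3)$ & \\
 & $D_6(a_2)\ \dagger$ & $S_2$ & $E_8(a_7)$ & $D_8$ & $(7,5,3,1)$ & $0235$\\
 & $E_6(a_3)+A_1\ \dagger$ & $S_2$ & $E_8(a_7)$ & $E_6+A_2$ & $E_6(a_3)\times(3)$ & \\
 & $E_7(a_5)\ \dagger$ & $S_3$ & $E_8(a_7)$ & $E_7+A_1$ & $E_7(a_5)\times(2)$ & \\
\hline
\end{tabular}
\medskip
\caption{The remaining orbits in exceptional types}\label{tab:exc}
\end{table}

In an unmarked row, the Bala--Carter label of $\OO_\phi$ in $L_J$ is the label shown for $d(\OO^\vee)$. For example, $(7,3,2^2,1^2)$ in $D_8$ is $D_5(a_1)+A_1$. In each of these rows, the root subsystems of $\fg$ of the type in question form a single $W$-orbit, and they are Levi subsystems \cite{Dy}. So $\wf(J,\phi)=(d(\OO^\vee),1)$. This equals $d_A(\OO^\vee,1)$ because $\OO^\vee$ is special.

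In a marked row, $\OO_\phi$ is distinguished in $L_J$. It is then an entry of Sommers' tables \cite{So01}, which record that its saturation is $F_4(a_3)$ or $E_8(a_7)$ and that its dual is $\OO^\vee$. So again $\wf(J,\phi)=[d(\OO^\vee),\OO^\vee]=d_A(\OO^\vee,1)$.

Finally, $\Gamma_\phi\cong\Gamma_{\phi\otimes\sgn}$ is the group of the family attached to the orbit $\OO_\phi$, and factors of type $A$ contribute nothing to it. For a factor of type $B$, $C$ or $D$, the last column lists the entries of the finite symbol of this family. They are the numbers $\lfloor(\lambda_i+i-1)/2\rfloor$, where the parts $\lambda_i$ are taken in increasing order, with a zero part added to $(4,2)$. There are always three unrepeated entries in types $B$ and $C$, and four in type $D$, so $\Gamma_\phi=S_2$. For the orbits $D_4(a_1)$ and $E_6(a_3)$ of $E_6$, and $E_7(a_5)$ of $E_7$, the groups are $S_3$, $S_2$ and $S_3$ respectively \cite[\S13.2]{Ca}. Thus $|\Gamma_\phi|=|A(\OO^\vee)|$ in every row.

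Together with Lemma \ref{l:easy} and Proposition \ref{p:classical}, this proves Theorem \ref{t:faithful}.\qed

\end{document}
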